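\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\overset{fd}{\longrightarrow}}

\begin{document}
\title{Limit Theorems for Trawl Processes with Arbitrary Trawl Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all limits of the partial sums of a trawl process sampled with step $\Delta_n\downarrow0$, where $n\Delta_n\to\infty$, with no assumption on the L\'evy basis or on the shape of the trawl set. The limits along some sampling scheme are exactly the infinitely divisible processes with stationary increments that obey a sign condition. Those that can occur along every scheme are exactly the self-similar members of this class with index in $[1/2,1]$ and the stable L\'evy processes of index below one. A single L\'evy basis with bounded jumps and no Gaussian part produces all but the last. Convergence of finite-dimensional distributions always implies stable convergence in the $M_1$ topology. For $n\Delta_n\to0$ and trawl sets of finite perimeter, we give a necessary and sufficient condition for a second order limit.
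\end{abstract}

\section{Introduction}

A trawl process is obtained by sliding a planar set $A$ of finite area across a homogeneous L\'evy basis $L$, that is, $X_t=L(A+(t,0))$. The model is due to Barndorff-Nielsen \cite{BN} and was developed by Barndorff-Nielsen et al.\ \cite{BLSV}. Although any such set is allowed, the limit theory has concentrated on the region below a non-increasing function.

Doukhan et al.\ \cite{DJLS} obtain Gaussian and stable limits for a discrete-time version of the model. For the time integral of $X$, Grahovac et al.\ \cite{GLT} prove intermittency, and Talarczyk and Treszczotko \cite{TT} find stable limits with independent and with dependent increments when $L$ is symmetric. Grahovac and Miki\'c \cite{GM} have recently extended these theorems, in the sense of finite-dimensional distributions, to non-symmetric bases and to mixed moving averages with non-negative kernels. Under long memory they assume regular variation and bounds on the shape of the kernels. All their limits are Gaussian or stable.

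Our starting point is the first main result of Pakkanen, Passeggeri, Sauri and Veraart \cite{PPSV}. It concerns the sums $\sum_{k<\lfloor nt\rfloor}X_{k\Delta_n}$ when $\Delta_n\downarrow0$ and $n\Delta_n\to\mu$, for an integrable basis and a continuous non-increasing trawl function. For $\mu=\infty$, they give sufficient conditions for convergence to a Brownian motion, a fractional Brownian motion (fBm), a stable L\'evy process or, at a single time, a stable law. Under long memory their limit is Gaussian only if $L$ has a Gaussian part. For $\mu=0$, they give sufficient conditions for a second order limit.

We study the same sums without monotonicity, moments or regular variation. Our main results, Theorems \ref{thm:some} and \ref{thm:every}, determine all possible limits when $\mu=\infty$. Every limit belongs to a class $\M$ of infinitely divisible processes whose L\'evy measures live on monotone paths. Conversely, if the steps are rationally independent, every member of $\M$ occurs. If the same limit is required for every choice of steps, as in \cite{PPSV}, one obtains exactly the members of $\M$ that are self-similar with index in $[1/2,1]$, and the stable L\'evy processes of index less than one. Thus the limit need not be stable, and a Poisson basis can produce fBm.

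We also strengthen the conclusions of \cite{PPSV} in their own setting. Theorem \ref{thm:ip} shows that convergence is automatically functional and, for $\mu=\infty$, stable with respect to the whole $\sigma$-field. Corollary \ref{cor:doa} gives exact conditions for the classical limits. Theorem \ref{thm:zero} gives an exact condition for $\mu=0$. This last result needs a finite perimeter, which every trawl set allowed in the partial sum theorems of \cite{PPSV} has. We do not treat rougher sets when $\mu=0$.

Several of our tools are borrowed. For a fixed stationary associated sequence with a stable L\'evy limit, the passage to $M_1$ convergence is due to Louhichi and Rio \cite{LR}. The maximal inequality we use is that of Newman and Wright \cite{NW}, and the proof of self-similarity follows Lamperti \cite{Lam}. Self-similar sums of Poissonian pulses appear in \cite{OV,CGM}. The use of a lacunary L\'evy measure goes back to Doeblin's universal laws \cite[XVII.9]{Feller}.

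Section \ref{sec:prel} fixes notation and recalls standard facts. The results are stated in Section \ref{sec:res} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Functional and stable convergence}

We write $\fd$ for convergence of finite-dimensional distributions (f.d.d.) and $\Rightarrow$ for weak convergence in $\mathcal D[0,\infty)$ with the $M_1$ topology. If the limit is continuous, $\Rightarrow$ is equivalent to weak convergence in the locally uniform topology. Let $\osc(x,I)$ be the oscillation of $x$ on $I$. Let $w(x,h)$ be the largest of $\osc(x,[0,h])$, $\osc(x,[1-h,1])$ and
\[
\sup\{\operatorname{dist}(x_{t_2},[x_{t_1},x_{t_3}]):0\le t_1<t_2<t_3\le1,\ t_3-t_1\le h\}.
\]
By \cite[Theorem 12.12.3]{Whitt}, $(Y^n)$ is $M_1$-tight on $[0,1]$ if $\sup_{t\le1}|Y^n_t|$ is tight and $\lim_{h\downarrow0}\limsup_n\PP(w(Y^n,h)>\eps)=0$ for all $\eps>0$.

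A weak convergence on $(\Omega,\mathcal F,\PP)$ is \emph{mixing} if it persists, with the same limit law, after conditioning on any event of positive probability. This is $\mathcal F$-stable convergence to a limit independent of $\mathcal F$.

\subsection{Infinite divisibility}

All characteristic triplets refer to the truncation $\tau(x)=(-1)\vee(x\wedge1)$, applied coordinatewise to vectors. By \cite[Theorem 8.7]{Sato}, weak limits of infinitely divisible (ID) laws are ID, and laws with triplets $(\gamma_n,\Sigma_n,\nu_n)$ converge to the law with triplet $(\gamma,\Sigma,\nu)$ if and only if
\begin{equation}\label{eq:crit}
\gamma_n\to\gamma,\qquad\int f\dd\nu_n\to\int f\dd\nu,\qquad
\lim_{u\downarrow0}\limsup_n\Big\|\Sigma_n+\int_{|x|\le u}xx^\top\nu_n(\mathrm dx)-\Sigma\Big\|=0,
\end{equation}
for all bounded continuous $f$ vanishing near $0$.

For a real ID variable $\xi$ with drift $\gamma(\xi)$, Gaussian variance $b_\xi^2$ and L\'evy measure $\nu_\xi$, put
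\[
\rho(\xi)=b_\xi^2+\int\phi\dd\nu_\xi,\qquad\phi(x)=\frac{x^2}{1+x^2}.
\]
We use the following standard facts freely. Both $\gamma$ and $\rho$ are weakly continuous, and $\xi_n\to0$ in probability if and only if $|\gamma(\xi_n)|+\rho(\xi_n)\to0$. A sequence is tight if and only if $\gamma(\xi_n)$ is bounded and $\lim_{\eps\downarrow0}\limsup_n\rho(\eps\xi_n)=0$. Unless $\xi$ is constant, $c\mapsto\rho(c\xi)$ is strictly increasing on $[0,\infty)$.

Call an ID vector in $\R^d$ \emph{one-signed} if its L\'evy measure is carried by $\R_+^d\cup\R_-^d$ and its Gaussian covariance is completely positive, that is, a finite sum of matrices $vv^\top$ with $v\in\R^d_+$. The cone of such matrices is closed. Hence, by \eqref{eq:crit}, weak limits of one-signed vectors are one-signed.

Let $\M$ be the class of stochastically continuous ID processes $(Y_t)_{t\ge0}$ with $Y_0=0$ and stationary increments, such that $(Y_{t_i}-Y_{t_{i-1}})_{i\le d}$ is one-signed whenever $0\le t_0<\dots<t_d$. Let $\M_H$ consist of those $Y\in\M$ for which there are constants $d_\lambda$ with
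\[
(Y_{\lambda t})_{t\ge0}\overset{d}{=}(\lambda^HY_t+d_\lambda t)_{t\ge0},\qquad\lambda>0.
\]
We call $Y\in\M$ \emph{spectrally positive} if every $\nu_{Y_t}$ vanishes on $(-\infty,0)$.

\subsection{L\'evy bases and trawl processes}

A homogeneous L\'evy basis with seed $L'$ is an independently scattered random measure $L$ on $\R^2$ with $\log\E e^{izL(B)}=\Leb(B)\psi(z)$, where $\psi(z)=\log\E e^{izL'}$. The seed is any non-constant ID variable. We denote its Gaussian variance by $b^2$ and its L\'evy measure by $\nu$. For a simple function $f$ supported by a set of finite measure, $\int f\dd L$ has cumulant $\int\psi(zf(p))\dd p$, and $\rho(\int f\dd L)=\int\rho(f(p)L')\dd p$.

A \emph{trawl set} is any Borel set $A\subset\R^2$ with $0<\Leb(A)<\infty$. The trawl process is $X_t=L(A_t)$, where $A_t=A+(t,0)$. If $A=\{(r,y):r\le0,\ 0\le y\le a(-r)\}$, we call $a$ the \emph{trawl function}.

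Finally, $L'_*$ denotes the centred seed with no Gaussian part whose L\'evy measure has mass $\nu_j$ at $x_j$, where
\begin{equation}\label{eq:seed}
x_j=(-1)^j2^{-j^2},\qquad\nu_j=\frac1{j!\,x_j^2},\qquad j\ge1.
\end{equation}
Its jumps are bounded, so all its exponential moments are finite.

\section{Limit theorems for the partial sums}\label{sec:res}

A \emph{scheme} is a positive non-increasing sequence $\Delta_n\to0$ such that $T_n:=n\Delta_n$ tends to some $\mu\in[0,\infty]$. Given constants $r_n>0$ and $c_n\in\R$, put
\[
Y^n_t=\frac1{r_n}\sum_{k=0}^{\lfloor nt\rfloor-1}(X_{k\Delta_n}-c_n),\qquad
N^n_t(p)=\#\{0\le k<\lfloor nt\rfloor:p\in A_{k\Delta_n}\}.
\]
Up to a constant, $Y^n_t=r_n^{-1}\int N^n_t\dd L$. Since $N^n_t$ is non-decreasing in $t$, the vectors of increments of $Y^n$ are one-signed.

\subsection{An invariance principle}

\begin{theorem}\label{thm:ip}
Consider any trawl process and any scheme.
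\begin{description}
\item[i.] If $(Y^n_1)$ is tight, then $(Y^n)$ is $M_1$-tight, and each subsequence has a further subsequence whose f.d.d.\ converge to those of a member of $\M$.
\item[ii.] If $Y^n\fd Y$, then $Y\in\M$, $Y$ has a c\`adl\`ag version, and $Y^n\Rightarrow Y$. If $\mu=\infty$, this convergence is mixing.
\end{description}
\end{theorem}

\begin{remark}
The f.d.d.\ limits in Theorems 4.i and 5.i of \cite{PPSV} are therefore functional and mixing. Theorems 2 and 3 there assert stability with respect to
\[
\mathcal G^X=\sigma\Big(\bigcup_{k}\bigcap_{N\ge k}\sigma(X_0,X_{\Delta_N},\dots,X_{k\Delta_N})\Big),
\]
and Remark 1 there conjectures that $\mathcal G^X=\sigma(X_t:t\ge0)$. This identity fails. Since $k\Delta_N\to0$, we have $\mathcal G^X\subset\sigma(X_t:0\le t\le1)$. For a non-increasing trawl function, $X_2$ has the non-constant summand $L(A_2\cap\{r>1\})$, which is independent of that $\sigma$-field and the remaining summand jointly. Theorem \ref{thm:ip} nevertheless gives more than the conjecture would have given.
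\end{remark}

For the classical limits, convergence can be read off from the counts $N^n_t$. Let $\nu_{n,t}$ be the image of $\Leb\otimes\nu$ under $(p,x)\mapsto xN^n_t(p)/r_n$, and put
\[
v_{n,t}(u)=\frac{b^2}{r_n^2}\int N^n_t(p)^2\dd p+\int_{0<|x|\le u}x^2\nu_{n,t}(\mathrm dx).
\]

\begin{corollary}\label{cor:doa}
Fix a trawl process, a scheme and $(r_n)$.
\begin{description}
\item[i.] Let $Y$ be a standard fBm of index $H\in[1/2,1]$. Then $Y^n\Rightarrow Y$ for some $(c_n)$ if and only if $\nu_{n,t}(|x|>u)\to0$ and $v_{n,t}(u)\to t^{2H}$ for all $t,u>0$.
\item[ii.] Let $Y$ be a stable L\'evy process of index $\alpha\in(0,2)\setminus\{1\}$ with $\nu_{Y_1}(\pm x>u)=K_\pm u^{-\alpha}$. Then $Y^n\Rightarrow Y$ for some $(c_n)$ if and only if $\nu_{n,t}(\pm x>u)\to tK_\pm u^{-\alpha}$ and $\lim_{\eps\downarrow0}\limsup_nv_{n,t}(\eps)=0$ for all $t,u>0$.
\end{description}
\end{corollary}

\subsection{The case $0<\mu<\infty$}

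Here the shape of $A$ plays no role. If $\E|L'|<\infty$, then $X$ is continuous in $L^1$, because $\Leb(A_s\triangle A)\to0$ as $s\to0$. For a measurable version and any $V>0$,
\[
\E\sup_{t\le V}\Big|\Delta_n\sum_{k<\lfloor nt\rfloor}X_{k\Delta_n}-\int_0^{\lfloor nt\rfloor\Delta_n}X_s\dd s\Big|
\le VT_n\sup_{s\le\Delta_n}\E|X_s-X_0|\to0 .
\]
So the Riemann sums converge to $\int_0^{\mu t}X_s\dd s$, locally uniformly in probability, as in \cite[Proposition 1]{PPSV}.

\subsection{The case $\mu=0$}

The object of interest is now the second order term
\[
Z^n_t=\frac1{nr_n}\sum_{k=0}^{\lfloor nt\rfloor-1}(X_{k\Delta_n}-X_0).
\]

\begin{assumption}[Finite perimeter]\label{ass:per}
For almost every $y$, the section $\{r:(r,y)\in A\}$ is a union of $\varkappa(y)$ non-degenerate intervals with disjoint closures, and $\varkappa_A:=\int\varkappa(y)\dd y<\infty$.
\end{assumption}

Every bounded non-increasing trawl function satisfies this assumption, with $\varkappa_A=a(0+)$.

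\begin{theorem}\label{thm:zero}
Let $\mu=0$ and let Assumption \ref{ass:per} hold. Then $Z^n_1$ converges in distribution if and only if there is a continuous function $\psi_0$ with
\begin{equation}\label{eq:zero}
T_n\re\psi(z/r_n)\to\psi_0(z),\qquad z\in\R.
\end{equation}
In that case $Z^n\Rightarrow\int_0^{\cdot}\Lambda_s\dd s$, and the convergence is mixing. Here $\Lambda$ is the symmetric L\'evy process with exponent $2\varkappa_A\psi_0$.
\end{theorem}

Theorem 1 of \cite{PPSV} corresponds to $r_n=T_n^{1/\beta}$. Its moment, smoothness, balance and principal value conditions are not needed.

\subsection{The case $\mu=+\infty$}

By Theorem \ref{thm:ip}, every limit lies in $\M$. There is no further restriction.

\begin{theorem}\label{thm:some}
Fix a scheme with $\mu=\infty$ whose steps are linearly independent over $\mathbb Q$. A process $Y$ is the limit of $Y^n$, for some trawl process and some $(r_n,c_n)$, if and only if $Y\in\M$. The seed can always be taken to be $L'_*$. It can be taken to be Poisson if and only if $Y$ is spectrally positive.
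\end{theorem}

An admissible scheme is $\Delta_n=p_n^{-1/2}$, where $p_n$ is the $n$th prime. Along it, for instance, every L\'evy process occurs as a limit. This is an effect of sampling, since scaling limits of $\int_0^{Tt}X_s\dd s$ are self-similar by \cite{Lam}.

The theorems of \cite{PPSV} hold for all schemes at once. We therefore say that $Y$ \emph{attracts} $X$ if, for every scheme with $\mu=\infty$, there are $(r_n,c_n)$ with $Y^n\fd Y$.

\begin{theorem}\label{thm:every}
A non-deterministic process $Y$ attracts some trawl process if and only if one of the following holds:
\begin{description}
\item[i.] $Y$ is a multiple of Brownian motion plus a linear drift;
\item[ii.] $Y\in\M_H$ for some $1/2<H\le1$;
\item[iii.] $Y$ is a stable L\'evy process of index $\alpha<1$, possibly with drift.
\end{description}
Case iii requires $\E|L'|=\infty$. In cases i and ii, $X$ can be chosen with a continuous trawl function and the seed $L'_*$. In these two cases $L'_*$ can be replaced by a Poisson seed if and only if $Y$ is spectrally positive.
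\end{theorem}

The processes constructed for i and ii satisfy all the standing assumptions of \cite{PPSV} except monotonicity.

\begin{example}\label{ex:W}
Let $1/2<H<1$, and let $\tilde{\mathcal N}$ be a compensated Poisson measure on $\R\times(0,\infty)$ with intensity $\lambda^{-2}\dd s\dd\lambda$. Put
\[
W_t=\int\lambda^{H-1}\Leb([s,s+\lambda]\cap[0,t])\,\tilde{\mathcal N}(\mathrm ds,\mathrm d\lambda).
\]
The kernel is square integrable, bounded by $t^H$ and non-decreasing in $t$, and a change of variables shows that $W\in\M_H$. This limit has all moments and is not Gaussian, so it is not stable. Normalized sums of independent copies of $W$ converge to fBm, which therefore lies in $\M_H$ too. So does every $H$-self-similar stable integral with stationary increments whose kernel is monotone in $t$. The class $\M_1$ contains all $1$-stable L\'evy processes and the line $t\xi$ for every ID variable $\xi$.
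\end{example}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants whose value may vary. Subscripts indicate what they depend on when this matters.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:cont}
If $(\xi_1,\dots,\xi_d)$ is one-signed with sum $\xi$, and $M\le d$, then
\begin{equation}\label{eq:blocks}
\frac1M\sum_{i\le M}\rho(\xi_i)\le\rho\Big(\frac{\xi}{\sqrt M}\Big),\qquad
\Big|\gamma(\xi)-\sum_{i\le d}\gamma(\xi_i)\Big|\le\int_{|x|>1}(|x|\wedge d)\,\nu_\xi(\mathrm dx).
\end{equation}
Moreover, if $(Y^n_1)$ is tight, then $\sup_n\sup_{t\le h}(\rho(Y^n_t)+|\gamma(Y^n_t)|)\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
If the $u_i$ have a common sign, then $\sum u_i^2\le(\sum u_i)^2$. The first inequality follows from this, the concavity of $s/(1+s)$ and the non-negativity of the Gaussian covariances. The difference of drifts is the integral of $\tau(\sum u_i)-\sum\tau(u_i)$ against the L\'evy measure. This function vanishes when $|\sum u_i|\le1$, and its modulus is at most $|\sum u_i|\wedge d$.

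For $1\le j\le n$ write $n=Mj+j'$ with $0\le j'<j$. Cut $Y^n_1$ into $M$ blocks of $j$ terms and one of $j'$ terms. Stationarity and \eqref{eq:blocks} give
\[
\rho(Y^n_{j/n})\le\rho(Y^n_1/\sqrt M),\qquad
|\gamma(Y^n_{j/n})|\le M^{-1}|\gamma(Y^n_{j'/n})|+\eps_M,
\]
where, by tightness, $\eps_M\le C$ and $\eps_M\to0$ independently of $n$. Let $g_n=\max_{j\le n}|\gamma(Y^n_{j/n})|$. If $j\le n/2$, then $|\gamma(Y^n_{j/n})|\le g_n/2+C$. If $j>n/2$, then $j'<n/2$, so $|\gamma(Y^n_{j/n})|\le g_n/2+2C$. Hence $g_n\le4C$, and both bounds tend to zero uniformly as $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $f_n$ be simple functions with supports of finite measure that tend to zero in measure on bounded sets. If $\xi_n=\int f_n\dd L-d_n$ converges in law to $\xi$ for some constants $d_n$, then $\E(e^{i\xi_n}\eta)\to\E e^{i\xi}\,\E\eta$ for every integrable $\eta$.
\end{lemma}

\begin{proof}
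By conditioning on $L$ and by density, it suffices to take $\eta=\exp(i\int g\dd L)$, with $g$ simple and supported by a bounded set $B$. The Cauchy--Schwarz inequality gives
\[
|\psi(u+v)-\psi(u)-\psi(v)|=\Big|-b^2uv+\int(e^{iux}-1)(e^{ivx}-1)\nu(\mathrm dx)\Big|\le2|\re\psi(u)\re\psi(v)|^{1/2}.
\]
The functions $|\re\psi(f_n)|^{1/2}$ are bounded in $L^2$, because $\E e^{i\xi}\ne0$. They tend to zero in measure on $B$, and hence in $L^1(B)$. Therefore $\int[\psi(f_n+g)-\psi(f_n)-\psi(g)]\dd p\to0$.
\end{proof}

\begin{lemma}\label{lem:levy}
Let $Y\in\M$ have no Gaussian part. If for every $t$ the L\'evy measure of $(Y_t,Y_{2t}-Y_t)$ is carried by the axes, then $Y$ is a L\'evy process.
\end{lemma}

\begin{proof}
Two non-overlapping intervals can be shifted together so that they lie in $[0,t]$ and $[t,2t]$ for some $t$. By the sign condition, the joint L\'evy measure of the two increments is carried by the axes. The same then holds for any vector of increments, so its coordinates are independent.
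\end{proof}

\subsection{Proof of Theorem \ref{thm:ip} and Corollary \ref{cor:doa}}

Assume that $(Y^n_1)$ is tight.

\begin{proof}[Step 1: Limit points]
By Lemma \ref{lem:cont} and stationarity, every $(Y^n_t)$ is tight and $(Y^n)$ is asymptotically equicontinuous in probability. A diagonal argument gives subsequences along which all f.d.d.\ converge. The limits are stochastically continuous and have stationary one-signed increments, so they lie in $\M$.
\end{proof}

\begin{proof}[Step 2: Tightness]
We work on $[0,1]$; the argument on $[0,V]$ is the same. Fix $\delta\in(0,1]$. The sets $A_{k\Delta_n}$, $k<n$, cut their union into finitely many cells $E$, on each of which $N^n_t$ has a constant value $N_t(E)$. In law we may write
\[
L(E)/r_n=\xi_E^+-\xi_E^-+\xi_E+\text{constant},
\]
with all terms independent. Here $\xi_E^\pm\ge0$ are the compound Poisson sums of the positive and negative jumps of modulus greater than $\delta/N_1(E)$, and $\xi_E$ is centred. Multiplying by $N_t(E)$ and summing gives
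\[
Y^n=U^+-U^-+W+d,
\]
where $U^\pm$ are independent and non-decreasing, and $d$ is deterministic. Write $x(I)$ for the increment of $x$ over $I$. Call a quantity \emph{negligible} if it tends to zero, uniformly over intervals $I$ of length at most $2/M$, as $n\to\infty$ and then $M\to\infty$.

Let $v(I)=\operatorname{Var}W(I)$. Then $v(I)\le2\rho(Y^n(I))$, which is negligible. The L\'evy measure of $\pm U^\pm(I)$ is dominated by that of $Y^n(I)$ and has mass at most $C_\delta$. By Cauchy--Schwarz, $\E(1\wedge U^\pm(I))\le C_\delta\rho(Y^n(I))^{1/2}$, which is also negligible. By Lemma \ref{lem:cont} and the decomposition, so is $d(I)$. The variables $U^\pm_1$ are tight.

Let $S_0=0,S_1,\dots,S_l$ be the partial sums of the steps of $W$ in $I$, and let $S^*_k=\max_{j\le k}S_j$. Non-decreasing functions of the independent variables $\xi_E$ are non-negatively correlated \cite{EPW}. Thus $\E(S_{k+1}-S_k;S^*_k>u)\ge0$ for $u>0$. Summing over $k$ gives $u\PP(S^*_l>u)\le\E(S_l;S^*_l>u)$. Doob's argument, applied to $S$ and $-S$, yields
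\[
\E\osc(W,I)^4\le C\,\E W(I)^4\le C\big(v(I)^2+\delta^2v(I)\big).
\]
Let $\mathcal I$ be the family of intervals $[i/M,(i+2)/M]\subset[0,1]$. The increments of $W$ are non-negatively correlated, so $\sum_{I\in\mathcal I}v(I)\le2v([0,1])\le4\rho(Y^n_1)$. Hence
\begin{equation}\label{eq:osc}
\limsup_{M}\limsup_n\sum_{I\in\mathcal I}\E\osc(W,I)^4\le C\delta^2,
\end{equation}
with $C$ independent of $\delta$. These bounds also show that $\sup_{t\le1}|Y^n_t|$ is tight.

For $t_1<t_2<t_3$ in $I$, the monotonicity of $U^\pm$ gives
\[
\operatorname{dist}(Y^n_{t_2},[Y^n_{t_1},Y^n_{t_3}])\le\min(U^+(I),U^-(I))+\osc(W+d,I).
\]
If $U^+_1\le K$, at most $2K/\eps$ intervals in $\mathcal I$ have $U^+(I)>\eps$. By independence,
\[
\PP\Big(\max_{I\in\mathcal I}\min(U^+(I),U^-(I))>\eps\Big)\le\PP(U_1^+>K)+\frac{2K}\eps\max_{I\in\mathcal I}\PP(U^-(I)>\eps).
\]
The last term is negligible. On the two end intervals, $\osc(Y^n,I)\le U^+(I)+U^-(I)+\osc(W+d,I)$. Now let $n$, $M$ and $K$ tend to infinity in this order, and then $\delta\downarrow0$. By \eqref{eq:osc}, the tightness criterion holds.
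\end{proof}

\begin{proof}[Step 3: Mixing]
Let $\mu=\infty$. Tightness survives conditioning on an event of positive probability. By Lemma \ref{lem:mix}, it therefore suffices to show that $N^n_V/r_n\to0$ in measure on $[-K,K]^2$, for all integers $V,K$.

Suppose that, for infinitely many $n$, we have $N^n_V>\eps r_n$ on a subset of this square of measure at least $\eps$. Put $l_n=\lceil3K/\Delta_n\rceil$. The translates of the subset by $(il_n\Delta_n,0)$, $0\le i\le n/l_n$, are disjoint, and $N^n_{V+1}>\eps r_n$ on each of them. Thus $\rho(Y^n_{V+1})\ge\eps\rho(\eps L')\,n/l_n\to\infty$, which contradicts tightness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:doa}]
By \eqref{eq:crit}, the conditions say that each $Y^n_t$ converges to $Y_t$ after a shift. They are thus necessary. Conversely, choose $c_n$ so that $Y^n_1$ converges to $Y_1$, and let $Y'\in\M$ be a limit point. Its marginals are those of $Y$ up to shifts. In case i, $Y'$ is therefore Gaussian with stationary increments and variance $t^{2H}$. Its mean is linear and vanishes at $t=1$, so $Y'$ is fBm.

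In case ii, let $Q$ be the L\'evy measure of $(Y'_t,Y'_{2t}-Y'_t)$. The function $f(u)=e^{-|u|}-1+|u|\mathbf 1_{\{\alpha>1\}}$ is integrable against $\nu_{Y_1}$. By the sign condition,
\[
0=\int[f(u_1+u_2)-f(u_1)-f(u_2)]\dd Q=\int(1-e^{-|u_1|})(1-e^{-|u_2|})\dd Q .
\]
Lemma \ref{lem:levy} shows that $Y'$ is a L\'evy process, so it has the law of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Let $\zeta_n$ have cumulant $\psi_n(z)=T_n\psi(z/r_n)-i\gamma_nz$, where $\gamma_n$ is chosen so that $\gamma(\zeta_n)=0$. For real $z_j$ and times $t_j\le V$, we have $\sum z_jZ^n_{t_j}=r_n^{-1}\int f_n\dd L$ with
\[
f_n=\sum_j\frac{z_j}n\sum_{k<\lfloor nt_j\rfloor}(\mathbf 1_{A_{k\Delta_n}}-\mathbf 1_A).
\]
The $f_n$ are uniformly bounded and have integral zero. So the cumulant of $\sum z_jZ^n_{t_j}$ at $1$ is $T_n^{-1}\int\psi_n(f_n)\dd p$. Moreover, $f_n$ vanishes outside the set $B_n$ of points $p$ for which $t\mapsto\mathbf 1_{A_t}(p)$ switches value in $[0,VT_n]$, and $\Leb(B_n)\le2\varkappa_AVT_n$.

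\begin{proof}[Step 1: The f.d.d.]
For fixed $y$ and large $n$, each point $(r,y)$ has at most one switch in $[0,VT_n]$. If this occurs at time $sT_n$, then $f_n=\pm g(s)+\mathrm O(1/n)$, where $g(s)=\sum z_j(t_j-s)^+$. Each sign comes from $\varkappa(y)$ endpoints of the section.

In particular, the kernel $f_n$ of $Z^n_1$ has modulus at least $1/3$ on a set of measure at least $cT_n$, for some $c>0$ and all large $n$. Hence $\rho(\eps Z^n_1)\ge c\rho(\eps\zeta_n/3)$, and convergence of $Z_1^n$ makes $(\zeta_n)$ tight. Condition \eqref{eq:zero} does so too, because it says that the symmetrizations of $\zeta_n$ converge, and symmetrization doubles $\rho$.

Under either hypothesis, every subsequence thus has a further one along which $\psi_n\to\psi_\infty$ locally uniformly. Dominated convergence in $y$, with bound $C\varkappa(y)$, gives
\[
\frac1{T_n}\int\psi_n(f_n)\dd p\to2\varkappa_A\int_0^V\re\psi_\infty(g(s))\dd s .
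\]
Under \eqref{eq:zero}, $\re\psi_\infty=\psi_0$, and the right side is the cumulant of $\sum z_j\int_0^{t_j}\Lambda_s\dd s$. Conversely, if $Z^n_1$ converges, then $\int_0^z\re\psi_\infty(u)\dd u$ does not depend on the subsequence. Differentiating in $z$ gives \eqref{eq:zero}.
\end{proof}

\begin{proof}[Step 2: Tightness and mixing]
The probability that $L$ has a jump of modulus greater than $Kr_n$ in $B_n$ is at most $2\varkappa_AV\nu_{\zeta_n}(|x|>K)$. This is uniformly small for large $K$. After such jumps are deleted, the variables $\xi^n_s=(X_{\lfloor ns\rfloor\Delta_n}-X_0)/r_n$, $s\le V$, have mean zero and variance at most $C(1+K^2)\rho(\zeta_n)$. So $\int_0^V(\xi^n_s)^2\dd s$ is tight. Since $Z^n_t=\int_0^{\lfloor nt\rfloor/n}\xi^n_s\dd s$, the Cauchy--Schwarz inequality controls the uniform modulus of continuity of $Z^n$. Mixing follows from Lemma \ref{lem:mix}, as $\Leb(B_n)\to0$.
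\end{proof}

\subsection{Test functionals and pulses}

Both remaining constructions match L\'evy measures against a countable set $\mathcal T=\{F_1,F_2,\dots\}$ of functionals of a path $y$. It consists of
\[
F(y)=e^{i\sum_jz_jy(t_j)}-1-i\sum_jz_j\tau(y(t_j))\qquad\text{and}\qquad F(y)=\phi(z_1y(t_1)),
\]
with finitely many rational $z_j$ and $t_j\ge0$. For an ID process $Y$ put, respectively,
\[
J_F(Y)=\log\E\exp\Big(i\sum_jz_j\big(Y_{t_j}-\gamma(Y_{t_j})\big)\Big)\qquad\text{and}\qquad J_F(Y)=\rho(z_1Y_{t_1}).
\]
The map $J_F$ ignores deterministic shifts, is additive over independent sums and is continuous under $\fd$. If $Y$ has no Gaussian part, $J_F(Y)$ is the integral of $F$ against the L\'evy measure of $(Y_{t_j})_j$.

Given $F$, let $V\ge1$ be an integer bounding its times, and let $|y|=\max_j|y(t_j)|$. Then $F(0)=0$ and $|F(y)-F(y')|\le C_F(1\wedge|y-y'|)(1\wedge(|y|+|y'|))$. For path-valued functions on a measure space, put $\|y\|^2=\int1\wedge|y|^2$. By Cauchy--Schwarz,
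\begin{equation}\label{eq:CS}
\int|F(y)-F(y')|\le C_F\|y-y'\|\,(2\|y\|+\|y-y'\|).
\end{equation}

\begin{lemma}\label{lem:id}
If $Y\in\M$ and $J_F(Y^n)\to J_F(Y)$ for all $F\in\mathcal T$, then $Y^n\Rightarrow Y$ for a suitable $(c_n)$.
\end{lemma}

\begin{proof}
Choose $c_n$ so that $\gamma(Y^n_1)=\gamma(Y_1)$. The functionals of the second kind show that $(Y^n_1)$ is tight. Let $Y'\in\M$ be a limit point. Those of the first kind show that $Y'$ has the law of $Y+d$ at rational times, where $d(t)=\gamma(Y'_t)-\gamma(Y_t)$. Both processes have stationary increments, so $d$ is additive on the rationals. As $d(1)=0$, it vanishes there. Stochastic continuity and Theorem \ref{thm:ip} finish the proof.
\end{proof}

A \emph{pulse family} is a finite measure $P$ on non-zero signed measures of the form $m=\sum_{i\le d}v_im_i$. Here the $m_i$ are fixed finite positive measures with compact support in $[0,\infty)$, and $v$ ranges over a bounded subset of $\R_+^d\cup\R_-^d$. The family is \emph{atomic} if the $m_i$ are point masses, and \emph{diffuse} if they have bounded densities. Put
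\[
\Phi_F(P;\lambda,c)=\iint F\big(t\mapsto c\,m[s,s+t/\lambda)\big)\dd s\,P(\mathrm dm),\qquad\lambda>0,\ c\in\R .
\]
This is the value of $J_F$ for a Poisson stream of pulses that are stretched by $\lambda$, multiplied in mass by $c$, and arrive at rate $P/\lambda$.

We shall realize a pulse $m$ through one jump size $x_j$ of $L'_*$. Given an integer $l$, let $j=j(l,m)\in\{l,l+1\}$ be such that $x_j$ has the sign of $m$. The other jump sizes act on the same part of the trawl set, so what we actually obtain is
\[
\Phi^l_F(P;\lambda,c)=\iint\sum_{i\ge1}\frac{\nu_i}{\nu_j}F\Big(t\mapsto\frac{x_i}{x_j}\,c\,m[s,s+t/\lambda)\Big)\dd s\,P(\mathrm dm).
\]

\begin{lemma}\label{lem:cross}
For $0<q<2$ there is a sequence $\eta_l\to0$ with the following property. If $\Phi_{|F|}(P;\lambda,xc)\le K(x^2\wedge|x|^q)$ for all real $x$, then $|\Phi^l_F(P;\lambda,c)-\Phi_F(P;\lambda,c)|\le K\eta_l$.
\end{lemma}

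\begin{proof}
The term $i=j$ gives $\Phi_F$. For the others, \eqref{eq:seed} yields
\[
\sum_{i\ne j}\frac{\nu_i}{\nu_j}\Big(\Big|\frac{x_i}{x_j}\Big|^2\wedge\Big|\frac{x_i}{x_j}\Big|^q\Big)
=\sum_{i>j}\frac{j!}{i!}+\sum_{i<j}\frac{j!}{i!}2^{-(2-q)(j^2-i^2)}
\le\frac1j+\sum_{i<j}\big(j2^{-(2-q)j}\big)^{j-i}\to0 .\qedhere
\]
\end{proof}

If $Y$ is spectrally positive, all pulses below are positive. The proofs then also apply to the unit Poisson seed, on setting $x_j=\nu_j=1$ and $\Phi^l_F=\Phi_F$. Conversely, by \eqref{eq:crit}, a Poisson seed has only spectrally positive limits. This proves the Poisson assertions of Theorems \ref{thm:some} and \ref{thm:every} along with the rest.

Finally, we need to round densities to sets. Let $G$ be bounded, non-decreasing and $1$-Lipschitz, with $G=0$ on $(-\infty,0]$. The finite set
\[
\Gamma(G)=\{i\in\mathbb Z:\lfloor G(i+1)\rfloor>\lfloor G(i)\rfloor\}
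\]
has exactly $\lfloor G(i)\rfloor$ elements smaller than the integer $i$.

\subsection{Proof of Theorem \ref{thm:some}}

Necessity is part of Theorem \ref{thm:ip}. Let $Y\in\M$ and take the seed $L'_*$.

\begin{proof}[Step 1: Approximation by pulses]
For an integer $M$, consider the vector of the $M^2$ increments of $Y$ over the intervals $[i/M,(i+1)/M)\subset[0,M)$. Write its Gaussian covariance as $\sum_lv^{(l)}v^{(l)\top}$ with non-negative $v^{(l)}$. Let $Q_\delta$ be its L\'evy measure restricted to $\{\delta<|v|<1/\delta\}$, plus a mass $\delta^{-2}$ at each $\delta v^{(l)}$. Identify $v$ with the pulse of density $Mv_i$ on the $i$th interval.

Let $\bar Y$ interpolate $Y$ linearly on this grid and be constant on either side of $[0,M]$. Dominated convergence and Taylor's formula give
\[
\Phi_F(Q_\delta/M;1,1)\to\frac1M\int_{-V}^{M}J_F(\bar Y_{s+\cdot}-\bar Y_s)\dd s,\qquad\delta\downarrow0 .
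\]
The integrand is bounded uniformly in $s$ and $M$. By stochastic continuity and stationarity of increments, it tends to $J_F(Y)$ as $M\to\infty$, uniformly in $0\le s\le M-V$. Also, $\Phi_{|F|}(P;1,x)\le C_{F,P}(1\wedge x^2)$ for any family $P$, so Lemma \ref{lem:cross} applies. We obtain diffuse families $P_k$ and integers $l_k$ with
\begin{equation}\label{eq:some1}
|\Phi_F^{l_k}(P_k;1,1)-J_F(Y)|\le1/k,\qquad F\in\{F_1,\dots,F_k\}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Step 2: Prescribing several sampled sequences at once]
Let $\pi$ be a finitely supported measure on non-empty finite sets $\Gamma\subset\{0,1,\dots\}$. Its \emph{weight} is $\sum\pi(\Gamma)|\Gamma|$. Call $(\xi_i)$ a \emph{$\pi$-sequence} if
\[
\log\E e^{i\sum_jz_j\xi_j}=\sum_\Gamma\pi(\Gamma)\sum_{l\in\mathbb Z}\psi\Big(\sum_{j\in\Gamma-l}z_j\Big).
\]
Suppose that measures $\pi_n$ of a common weight $\omega$ are given for finitely many $n$. We claim that there is a bounded trawl set of area $\omega$ for which $(X_{i\Delta_n})_i$ is a $\pi_n$-sequence, for each of these $n$. Its horizontal width is at most $1+\sum_n\Delta_n\max\{\max\Gamma:\pi_n(\Gamma)>0\}$.

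For each choice of sets $\Gamma_n$ in the supports of the $\pi_n$, form the sumset
\[
B=\sum_n\Delta_n\Gamma_n+[0,\eta].
\]
By rational independence, the sums $\sum_{n'\ne n}i_{n'}\Delta_{n'}$ with $i_{n'}\in\Gamma_{n'}$ are distinct modulo $\Delta_n$. So, for small $\eta>0$, each coset of $\Delta_n\mathbb Z$ that meets $B$ meets it in a translate of $\Delta_n\Gamma_n$. Take the product of $-B$ with a vertical interval, so that the area is $\omega\prod_n(\pi_n(\Gamma_n)|\Gamma_n|/\omega)$. Use disjoint vertical intervals for different choices, and let $A$ be the union.

In one such horizontal strip, the pattern $\{i:p\in A_{i\Delta_n}\}$ is empty or a translate of $\Gamma_n$. All translates occur on sets of equal measure, and exactly $|\Gamma_n|$ of them contain $0$. This measure is therefore the area of the piece divided by $|\Gamma_n|$. Summing over the choices with $\Gamma_n=\Gamma$ gives $\pi_n(\Gamma)$, as claimed.
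\end{proof}

\begin{proof}[Step 3: The trawl set]
With $j=j(l_k,m)$, put $G(u)=\eps_kn\,m[0,u/n)/x_j$. For small $\eps_k>0$, this function is $1$-Lipschitz for all $n$ and all pulses of $P_k$. Take the image of $P_k(\mathrm dm)/(n\nu_j)$ under $m\mapsto\Gamma(G)$, and discard the empty set. Its weight is at most $\omega_k:=C_k\eps_k$, where $C_k\ge1$ does not depend on $n$ or $\eps_k$. Add mass at $\{0\}$ to make the weight equal to $\omega_k$, and call the result $\pi_{k,n}$. We choose the $\eps_k$ so small that $\omega_1\le1$ and $\omega_{k+1}\le4^{-k}\eps_k^2$.

Fix $k$. Uniformly in $m$, $t\le V$ and $l\le ns<l+1$,
\[
\frac{x_j}{\eps_kn}\big|(\Gamma(G)-l)\cap[0,\lfloor nt\rfloor)\big|=m[s,s+t)+\mathrm O(1/n),
\]
and both the count and the mass vanish outside a bounded set of $s$. Let $Y^{k,n}$ be the partial sum process of a $\pi_{k,n}$-sequence, divided by $\eps_kn$. The added singletons contribute $\mathrm O(1/n)$ to its variance. Since $L'_*$ has finite variance, \eqref{eq:CS} gives $J_F(Y^{k,n})\to\Phi^{l_k}_F(P_k;1,1)$ as $n\to\infty$.

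Given $n_1<n_2<\cdots$, let $A^{(k)}$ be the set from Step 2 for the measures
\[
\pi_n=\pi_{k,n}\quad(n_k\le n<n_{k+1}),\qquad\pi_n=\text{mass $\omega_k$ at }\{0\}\quad(n_{k+1}\le n<n_{k+2}).
\]
Its width has a bound $D_k$ that does not depend on $n_{k+2}$. We can therefore choose $n_k$ recursively, so large that for all $n\ge n_k$ and $F\in\{F_1,\dots,F_k\}$,
\[
|J_F(Y^{k,n})-J_F(Y)|\le\frac2k,\qquad\frac1n+\frac{\max_{i\le k-2}D_i}{T_n}\le\frac{\eps_k^2}k .
\]
Place the $A^{(k)}$ in disjoint horizontal strips, and let $A$ be their union. Their contributions to $X$ are independent.

For $n_k\le n<n_{k+1}$ put $r_n=\eps_kn$. The set $A^{(k)}$ contributes $Y^{k,n}$ to $Y^n$. Consider the variance that the other sets contribute to a sum of at most $nV$ samples. Those of index at most $k-2$ give $\mathrm O(n+n^2\max_{i\le k-2}D_i/T_n)$, because their range of dependence is finite. The set $A^{(k-1)}$ gives $\mathrm O(n)$, because its samples are independent. Those of index greater than $k$ give $\mathrm O(n^24^{-k}\eps_k^2)$, because their total area is small. All three terms are $\mathrm o(r_n^2)$. Thus $J_F(Y^n)\to J_F(Y)$, and Lemma \ref{lem:id} applies.
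\end{proof}

\subsection{Proof of Theorem \ref{thm:every}}

\subsubsection{Necessity}

Let $Y$ attract $X$. Then $Y\in\M$. By \eqref{eq:blocks} with $M=1$, $\rho(Y_t)$ is non-decreasing. As the increments are stationary and $Y$ is not deterministic, no $Y_t$ with $t>0$ is constant. Let $Q$ be the L\'evy measure of $(Y_1,Y_2-Y_1)$.

We shall use the following observation. Any sequence of pairs $(n,\Delta)$ with $\Delta\to0$ and $n\Delta\to\infty$ has a subsequence that is part of a scheme with $\mu=\infty$. Indeed, make $n$ increasing and $\Delta$ decreasing, and keep the step constant between the selected values of $n$.

\begin{proof}[Step 1: Self-similarity]
Fix a scheme and $\lambda>0$, and apply the observation to $(\lfloor\lambda n\rfloor,\Delta_n)$. Along a subsequence, the same sums converge to $Y$ under one normalization and, by Lemma \ref{lem:cont}, to $Y_{\lambda\cdot}$ under another. Convergence of types at $t=1$ gives $(Y_{\lambda t})\overset d=(\alpha(\lambda)Y_t+d_\lambda t)$ with $\alpha(\lambda)>0$. The equation $\rho(\alpha(\lambda)Y_1)=\rho(Y_\lambda)$ determines $\alpha$, so $\alpha$ is multiplicative and non-decreasing. Hence $\alpha(\lambda)=\lambda^H$. By \eqref{eq:blocks}, $\rho(Y_1)\le\rho(Y_2/\sqrt2)=\rho(2^{H-1/2}Y_1)$, so $H\ge1/2$.

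If $H=1/2$, then
\[
\int\Big[\phi\Big(\frac{u_1+u_2}{\sqrt2}\Big)-\frac{\phi(u_1)+\phi(u_2)}2\Big]\dd Q=0 .
\]
When $u_1u_2\ge0$, the integrand is non-negative. By strict concavity, it vanishes only if both $|u_1|=|u_2|$ and $u_1u_2=0$. So $Q=0$, $Y$ is Gaussian, and we are in case i. If $1/2<H\le1$, we are in case ii.
\end{proof}

\begin{proof}[Step 2: The case $H>1$]
There is no Gaussian part, since its standard deviation $\sigma$ at time $1$ satisfies $2^H\sigma\le2\sigma$. Fix $\eps>0$, and put $\chi(u)=1\wedge(|u|-\eps)^+$ and $S^\Delta_n=\sum_{k<n}X_{k\Delta}$. Let $r=r(n,\Delta)$ solve $\rho(S_n^\Delta/r)=\rho(Y_1)$. Let $\Theta(n,\Delta)$ be the integral of $\chi(u_1)\chi(u_2)$ against the L\'evy measure of $(S^\Delta_n,S^\Delta_{2n}-S^\Delta_n)/r$.

Along any scheme, $r(n,\Delta_n)$ and $r(2n,\Delta_n)$ exist for large $n$ and are asymptotic to $r_n$ and $2^Hr_n$. By the observation, as $\Delta\to0$ and $n\Delta\to\infty$,
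\begin{equation}\label{eq:joint}
\frac{r(2n,\Delta)}{r(n,\Delta)}\to2^H,\qquad\Theta(n,\Delta)\to\int\chi(u_1)\chi(u_2)\dd Q .
\end{equation}
Fix a small $\Delta$ and write $R_i=r(2^i,\Delta)$. Then $R_{i+1}\ge\theta R_i$ for some $\theta>2$ and all $i\ge i_0$. In particular $2^i=\mathrm o(R_i)$. This rules out $\E|L'|<\infty$, which would force $S^\Delta_{2^i}/R_i\to0$.

The set $\bigcup_{k<n}A_{k\Delta}$ has measure at least $cn$ for some $c>0$, as one sees by translating a bounded part of $A$. The definition of $R_i$ then gives $\nu(|x|>R_i)\le C2^{-i}$. Since $\theta>2$,
\begin{equation}\label{eq:tail}
\int_{|x|>1}\Big(1\wedge\frac{|x|}{R_i}\Big)\nu(\mathrm dx)\le\frac C{R_i}+\sum_{j=i_0}^{i-1}\frac{R_{j+1}}{R_i}\nu(|x|>R_j)+\nu(|x|>R_i)\le C2^{-i}.
\end{equation}

Let $n=2^i$. Let $N'(p)$ and $N''(p)$ count the $k$ in $[0,n)$ and in $[n,2n)$ with $p\in A_{k\Delta}$. Take a bounded set $A'\subset A$. There is an $M$ such that, for each $p$, the indices $k$ with $p\in A'_{k\Delta}$ lie among $M$ consecutive integers. According to whether one of them lies in $[0,n)$ or not, $N''$ or $N'$ is at most
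\[
\tilde N(p)=\#\{0\le k<2n:p\in(A\setminus A')_{k\Delta}\}+\#\{n\le k<n+M:p\in A_{k\Delta}\}.
\]
Hence $\chi(xN'/R_i)\chi(xN''/R_i)\le\tilde N\,(1\wedge|x|/R_i)$. For large $i$ the left side vanishes when $|x|\le1$. By \eqref{eq:tail},
\[
\Theta(2^i,\Delta)\le C\big(\Leb(A\setminus A')+2^{-i}M\Leb(A)\big).
\]
Letting $i\to\infty$ and then $A'\uparrow A$, we get $\Theta(2^i,\Delta)\to0$ for every small $\Delta$. So the second limit in \eqref{eq:joint} is zero for every $\eps$, and $Q$ is carried by the axes. By self-similarity and Lemma \ref{lem:levy}, $Y$ is a L\'evy process. It is stable of index $1/H<1$.
\end{proof}

\subsubsection{Sufficiency}

For cases i and iii take $a(s)=(1-s)^+$ and $r_n=T_n^H/\Delta_n$. In case i use $H=1/2$ and any seed of finite variance, which we may centre. In case iii use $H=1/\alpha$ and the strictly stable part of $Y_1$ as seed. Then $T\psi(z/T^H)\to\psi_\infty(z)$ locally uniformly, where $\psi_\infty$ is a Gaussian or strictly stable exponent. For $0<y<1$ and almost every $s$, $\Delta_nN^n_t(T_ns,y)\to(1-y)\mathbf 1_{[0,t]}(s)$. Bounded convergence of the cumulants shows that the limit is the L\'evy process with exponent $\psi_\infty/(1+1/H)$. Adjusting $r_n$ and $c_n$ gives $Y$.

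From now on $Y\in\M_H$ with $1/2<H\le1$, the seed is $L_*'$, and all pulses are supported by $[0,1]$. For a measurable $\beta:(0,\infty)\to(0,\infty)$ put
\[
\Psi_F(P,\beta)=\int_0^\infty\Phi_F(P;\lambda,\beta(\lambda))\frac{\mathrm d\lambda}\lambda,\qquad\beta_H(\lambda)=\lambda^H .
\]
From $|F(y)|\le C_F(1\wedge|y|^2)$ we get
\begin{equation}\label{eq:pb}
\Phi_{|F|}(P;\lambda,c)\le C_FC_P\times\begin{cases}
\lambda^{-1}(1\wedge c^2)&\text{if }\lambda\le1,\\
\lambda^{-1}&\text{if $\lambda\ge1$ and $P$ is atomic},\\
1\wedge(c/\lambda)^2&\text{if $\lambda\ge1$ and $P$ is diffuse}.
\end{cases}
\end{equation}
Call $Y$ \emph{approximable} if there is a sequence of atomic families on $[0,1)$ along which $\Psi_F(P,\beta_H)\to J_F(Y)$ for all $F\in\mathcal T$. We first show that every $Y\in\M_H$ is approximable, by averaging over shifts and scales. We then use better and better approximations at larger and larger scales, and turn the pulses into a trawl function.

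\begin{proof}[Step 1: Processes without Gaussian part are approximable]
Let $\Pi=\nu_{Y_1}$, and fix $\delta\in(0,1)$ and an integer $M$. Now let $Q$ denote the L\'evy measure of the $2^M$ increments of $Y$ on the dyadic grid of $[0,1]$. Identify a vector $v$ with the pulse $m$ that has mass $v_i$ at $i2^{-M}$, $0\le i<2^M$. For every half-open grid interval $I$, the image of $Q$ under $m\mapsto m(I)/|I|^H$ equals $\Pi$ away from zero.

Call a dyadic interval $I\subset[0,1)$ of length at least $2^{-M}$ \emph{heavy} if $|m(I)|>\delta|I|^H$. Let $m'$ be the restriction of $m$ to the union of the heavy intervals. Let $P'$ be the image under $m\mapsto m'$ of $Q$ restricted to $\{m'\ne0,\ |m[0,1)|\le1/\delta\}$. Each interval is heavy on a set of $Q$-measure $\Pi(|x|>\delta)$, so $P'$ is an atomic family. We claim that
\begin{equation}\label{eq:folner}
\limsup_{M\to\infty}\Big|\frac{\Psi_F(P',\beta_H)}{M\log2}-J_F(Y)\Big|\le C_{F,Y}\,e(\delta),\qquad
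e(\delta)=\Pi(|x|>1/\delta)+\Big(\int_{|x|\le\delta}x^2\,\Pi(\mathrm dx)\Big)^{1/2}.
\end{equation}
This suffices, since $e(\delta)\to0$ and $\Psi_F$ is linear in $P$. Fix $K\ge V$ and split the integral over $\lambda$ into three ranges.

\emph{The range $\lambda\le K$.} Here $\Phi_{|F|}(P';\lambda,\lambda^H)\le C(1+V/\lambda)\lambda^{2H}\int_{|x|\le1/\delta}x^2\,\Pi(\mathrm dx)$. As $2H>1$, this range contributes $\mathrm O(1)$.

\emph{The range $\lambda\ge2^M/K$.} Let $\Pi_M$ be the average over $i$ of the images of $P'$ under $m'\mapsto2^{MH}m'(\{i2^{-M}\})$, restricted to $\R\setminus\{0\}$. Then $\Pi_M\le\Pi$. Each grid point lies in $M+1$ dyadic intervals, so the total mass of $\Pi_M$ is at most $(M+1)\Pi(|x|>\delta)$. A window $[s,s+V/\lambda)$ contains at most $KV+1$ grid points, and a given point lies in it for a set of $s$ of measure $V/\lambda$. With $\lambda=2^Mu$, this range therefore contributes at most
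\begin{align*}
C_K\iint_{u\ge1/K}(1\wedge u^{2H}x^2)\frac{\mathrm du}{u^2}\,\Pi_M(\mathrm dx)
&\le C_K\int(1\wedge|x|^{1/H})\,\Pi_M(\mathrm dx)\\
&\le C_K\big[\eta^{1/H}(M+1)\Pi(|x|>\delta)+\Pi(|x|>\eta)\big]
\end{align*}
for every $\eta>0$. The contribution is thus $\mathrm o(M)$.

\emph{The range $K<\lambda<2^M/K$.} Put $y(t)=\lambda^Hm[s,s+t/\lambda)$, and define $y'$ in the same way from $m'$. Both vanish unless $-V/\lambda<s<1$. For each $s$, with norms taken under $Q$, we have $\|y\|^2\le2\rho(Y_{V+1})$.

If $0\le s\le1-V/\lambda$, then the image of $Q$ under $(y(t_j))_j$ is the L\'evy measure of $(Y_{t'_j})_j$, for some times with $|t'_j-t_j|\le\lambda2^{-M}\le1/K$. This follows from stationarity of increments and self-similarity. By stochastic continuity, $\int F(y)\dd Q\to J_F(Y)$ as $K\to\infty$, uniformly in $M$, $\lambda$ and such $s$. The remaining values of $s$ form a set of measure at most $2V/K$.

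It remains to pass from $Q$ to $P'$. The part of the window in $[0,1)$ is covered by at most $2V+1$ dyadic intervals $I$ with $1/(2\lambda)<|I|\le1/\lambda$. If $I$ is heavy, then $(m-m')(I)=0$. Otherwise $|(m-m')(I)|\le|m(I)|\le\delta|I|^H$. Hence
\[
\|y-y'\|^2\le(2V+1)^2\int_{|x|\le\delta}x^2\,\Pi(\mathrm dx).
\]
Removing the pulses of mass greater than $1/\delta$ changes the integral of the bounded function $F$ by at most $C_F\Pi(|x|>1/\delta)$. By \eqref{eq:CS}, throughout this range,
\[
|\Phi_F(P';\lambda,\lambda^H)-J_F(Y)|\le C_{F,Y}\,e(\delta)+\eps_K,
\]
where $\eps_K\to0$ does not depend on $M$. The range has measure $M\log2-2\log K$ under $\mathrm d\lambda/\lambda$. Letting $M\to\infty$ and then $K\to\infty$ proves \eqref{eq:folner}.
\end{proof}

\begin{proof}[Step 2: The Gaussian part]
Independent sums of approximable processes are approximable. So are their f.d.d.\ limits, because $\mathcal T$ is countable. By uniqueness of triplets, $Y$ is in law the independent sum of a member of $\M_H$ without Gaussian part and a multiple of fBm of index $H$. The fBm is the limit of normalized sums of independent copies of $W$, where $W$ is as in Example \ref{ex:W} if $H<1$, and $W_t=t\xi$ with $\xi$ centred Poisson if $H=1$. Step 1 applies to these sums. Thus $Y$ is approximable.
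\end{proof}

\begin{proof}[Step 3: Diffuse pulses]
Let $\mathcal B[h,h']$ be the set of measurable $\beta$ such that $\beta(\lambda)$ lies between $\lambda^h$ and $\lambda^{h'}$ for all $\lambda$. Call $P$ \emph{$k$-good on $[h,h']$} if
\[
|\Psi_F(P,\beta)-J_F(Y)|\le1/k\qquad\text{for all }F\in\{F_1,\dots,F_k\},\ \beta\in\mathcal B[h,h'].
\]
We claim that there are $1/2<h_1\le h_2\le\cdots<1$ and diffuse families $P_k$ that are $k$-good on $[h_k,h_{k+3}]$.

By Step 2, some atomic family $P$ is $3k$-good on $[H,H]$. If $H<1$, put $h_k=H$ for all $k$. If $H=1$, then \eqref{eq:pb} and dominated convergence show that $P$ is $2k$-good on $[h_k,1]$ once $h_k<1$ is close enough to $1$; choose these $h_k$ increasing. In both cases $P$ is $2k$-good on $[h_k,h_{k+3}]$.

Let $P^\theta$ be obtained by spreading each atom at $u$ uniformly over $[u,u+\theta]$, with $\theta$ small. The two integrands defining $\Phi_F$ agree unless $s$ or some $s+t_j/\lambda$ lies in one of these intervals. Therefore
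\[
|\Phi_F(P^\theta;\lambda,c)-\Phi_F(P;\lambda,c)|\le C\theta(1\wedge c^2).
\]
For $\lambda\ge1/\theta$ we also have $\Phi_{|F|}(P^\theta;\lambda,c)\le C\theta^{-1}(c/\lambda)^2$ and $\Phi_{|F|}(P;\lambda,c)\le C/\lambda$. Use the first estimate for $\lambda\le\theta^{-1/(1-h_{k+3})}$ and the other two beyond that point. This gives
\[
|\Psi_F(P^\theta,\beta)-\Psi_F(P,\beta)|\le C\theta(1+\log(1/\theta)),\qquad\beta\in\mathcal B[h_k,h_{k+3}].
\]
So $P_k=P^\theta$ is $k$-good for small $\theta$.
\end{proof}

\begin{proof}[Step 4: Joining the scales]
Fix $q\in(1/h_1,2)$. For $|c|\le1$ we have $1\wedge x^2c^2\le(x^2\wedge|x|^q)|c|^q$. Thus \eqref{eq:pb} gives
\begin{equation}\label{eq:dom}
\Phi_{|F|}(P_k;\lambda,xc)\le C_F(x^2\wedge|x|^q)\,g_k(\lambda)\qquad\text{if }0<c\le\lambda^{h_1}\vee\lambda^{h_{k+3}},
\end{equation}
where $g_k(\lambda)=C_k\min(\lambda^{qh_1-1},\lambda^{-q(1-h_{k+3})})$. The integral $\bar g_k=\int g_k\dd\lambda/\lambda$ is finite. With $\eta_l$ from Lemma \ref{lem:cross}, choose $d_k\ge1$ and $l_k$ such that
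\[
\int_{|\log\lambda|>d_k}g_k(\lambda)\frac{\mathrm d\lambda}\lambda\le2^{-k},\qquad\eta_{l_k}\bar g_k\le2^{-k}.
\]

Choose $0=u_{-1}<u_0<u_1<\cdots$ so that, for each $k\ge1$, the four gaps in $[u_{k-2},u_{k+2}]$ have length at least $d_k(1+2^k\bar g_k)$. Step 5 adds one more lower bound on each $u_{k-1}$. Define $R$ on $[1,\infty)$ by requiring that $R(1)=1$ and that $\log R(e^u)$ be linear with slope $h_{k+2}$ on $[u_k,u_{k+1}]$. For $k\ge1$, let $w_k$ be the piecewise linear function that equals $1$ at $u_k$ and vanishes outside $(u_{k-1},u_{k+1})$. Then $\sum_kw_k=1$ on $[u_1,\infty)$. Put $\beta^T(\lambda)=R(\lambda T)/R(T)$. We claim that
\begin{equation}\label{eq:glue}
\sum_{k\ge1}\int_0^\infty w_k(\log(\lambda T))\,\Phi^{l_k}_F(P_k;\lambda,\beta^T(\lambda))\frac{\mathrm d\lambda}\lambda\to J_F(Y),\qquad T\to\infty .
\end{equation}

For $T\ge1$ and $0\le\log(\lambda T)\le u_{k+2}$, the bound \eqref{eq:dom} applies with $c=\beta^T(\lambda)$, because the slopes are non-decreasing. In particular, each fixed term of the sum tends to zero, as it involves only $\lambda\le e^{u_{k+1}}/T$.

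We make three changes to the $k$th term, each at a cost of at most $C_F2^{-k}$. First replace $\Phi^{l_k}_F$ by $\Phi_F$, using Lemma \ref{lem:cross}. Next restrict the integral to $|\log\lambda|\le d_k$. Finally replace $w_k(\log(\lambda T))$ by $w_k(\log T)$. These two weights differ by at most $1/(1+2^k\bar g_k)$, and if either is non-zero, then $\log(\lambda T)\in[u_{k-2},u_{k+2}]$.

If $w_k(\log T)>0$, then on $|\log\lambda|\le d_k$ the function $\beta^T$ agrees with a member of $\mathcal B[h_k,h_{k+3}]$. Step 3 and \eqref{eq:dom} now show that, when $F\in\{F_1,\dots,F_k\}$, the $k$th term equals
\[
w_k(\log T)\big(J_F(Y)+\mathrm O(1/k)\big)+\mathrm O(2^{-k}),
\]
with constants depending only on $F$. Sum over $k\ge k_0$, let $T\to\infty$, and then let $k_0\to\infty$. This proves \eqref{eq:glue}.
\end{proof}

\begin{proof}[Step 5: From pulses to a trawl set]
For a triple $e=(k,m,\ell)$, with $j=j(l_k,m)$, put
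\[
G_e(u)=\frac{R(\ell)}{x_j}\,m[0,u/\ell),\qquad
\pi(\mathrm de)=\frac{w_k(\log\ell)}{\nu_j\,\ell^2}\dd\ell\,P_k(\mathrm dm).
\]
Where $w_k(\log\ell)>0$, we have $\ell\ge e^{u_{k-1}}$ and $R(\ell)\le\ell^{h_{k+3}}$, with $h_{k+3}<1$. If each $u_{k-1}$ is large enough, the non-decreasing functions $G_e$ are therefore $1$-Lipschitz, and $\int G_e(\infty)\,\pi(\mathrm de)\le1$. Let $\tilde N_t(e,s)=G_e(s+Tt)-G_e(s)$. After the substitutions $\ell=\lambda T$ and $s=\ell s'$, \eqref{eq:glue} reads
\begin{equation}\label{eq:ideal}
\iiint F\big(x\tilde N(e,s)/R(T)\big)\,\nu(\mathrm dx)\dd s\,\pi(\mathrm de)\to J_F(Y).
\end{equation}

Let $B(e)=\bigcup_{i\in\Gamma(G_e)}[i,i+1)$, so that $|\Leb(B(e)\cap(-\infty,u))-G_e(u)|\le2$ for all $u$. There are only countably many such sets. List as $B_1,B_2,\dots$ the non-empty ones for which $y_i:=\pi\{e:B(e)=B_i\}$ is positive. Then $\sum_iy_i\Leb(B_i)\le1$.

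Let $a_i$ be continuous, zero outside $B_i$, and a trapezoid of height $y_i$ on each unit interval of $B_i$. Make the sides so steep that $\Leb\{a_i=y_i\}\ge\Leb(B_i)-1$. Let $X^{(i)}$ be independent trawl processes with trawl functions $a_i$. Their sum $X'$ is a trawl process, obtained by placing the trawl sets in disjoint horizontal strips.

Take any scheme with $\mu=\infty$. Write $T=T_n$ and $\Delta=\Delta_n\le1$, and put $r_n=R(T)/\Delta$. For $0<v\le1$ and $B(e)=B_i$, let
\[
N_t(e,s,v)=\#\{0\le k<\lfloor nt\rfloor:a_i(s+k\Delta)\ge vy_i\},
\]
and let $N_t=0$ if $B(e)$ is empty. For the process $X'$, the number $J_F(Y^n)$ is the integral in \eqref{eq:ideal} with $\tilde N$ replaced by $\Delta N$, averaged over $v$.

The window $[s,s+Tt)$ meets at most $\tilde N_t+C$ unit intervals of $B_i$. In each of them the level set $\{a_i\ge vy_i\}$ is an interval, so sampling changes its length by at most $\Delta$. The measure of the level set inside the window differs from $\tilde N_t$ by at most $5$. Hence $|\Delta N_t-\tilde N_t|\le\Delta\tilde N_t+C$, and consequently
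\[
|\Delta N_t-\tilde N_t|\le\Delta\tilde N_t+\min(C,\Delta N_t+\tilde N_t).
\]
By Fubini's theorem, $\Delta N_t+\tilde N_t$ has integral at most $2Tt$ in $(e,s,v)$. So the square of the last term has integral $\mathrm O(T)$. Since $\int x^2\nu(\mathrm dx)<\infty$,
\[
\big\|x(\Delta N-\tilde N)/R(T)\big\|\le\big\|\Delta\,x\tilde N/R(T)\big\|+C\sqrt T/R(T).
\]
The second term tends to zero, as $R(T)\ge T^{h_1}$. By \eqref{eq:ideal}, the square of the first has upper limit at most $2\rho(zY_V)$ for every rational $z>0$, so it tends to zero too. Likewise $\|x\tilde N/R(T)\|$ stays bounded. Now \eqref{eq:CS} and \eqref{eq:ideal} give $J_F(Y^n)\to J_F(Y)$. By Lemma \ref{lem:id}, $Y$ attracts $X'$.
\end{proof}

\begin{proof}[Step 6: A single trawl function]
Each $X^{(i)}$ has finite variance and a finite range of dependence. So there are $\sigma_i\ge1$ such that $\Delta\sum_{k<\lfloor nt\rfloor}X^{(i)}_{k\Delta}$ has standard deviation at most $\sigma_i\sqrt{Tt}$ whenever $\Delta\le1$. Shift the $a_i$ to the right, in order, so that the gap between the $i$th support and the next exceeds $\exp(\sigma_1+\dots+\sigma_i)$. Let $a$ be the sum of the shifted functions. It is continuous and integrable.

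The trawl process with trawl function $a$ is $X=\sum_i\hat X^{(i)}$, where $\hat X^{(i)}$ has the law of $X^{(i)}$. Let $i(T)$ be the number of indices with $\sigma_1+\dots+\sigma_i\le\log(VT)$. On $[0,VT]$, the processes $\hat X^{(i)}$ with $i>i(T)$ use disjoint parts of the plane. Their sum thus has the same law there as $\sum_{i>i(T)}X^{(i)}$. For both $X$ and $X'$, the remaining terms contribute to $Y^n_t$, $t\le V$, a variable with the same mean and with standard deviation at most $\sqrt{VT}\log(VT)/R(T)\to0$. Hence $Y$ attracts $X$, and Theorem \ref{thm:every} is proved.
\end{proof}

\end{document}
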